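\documentclass[oneside,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,esint,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\euc}{\mathsf e}
\newcommand{\tot}{\tfrac12}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Harmonic maps into convex supporting sets]{Harmonic maps into convex
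supporting sets: Ricci-flat counterexamples and a Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct nonconstant bounded harmonic maps of finite energy from complete
Ricci-flat four-manifolds of Euclidean volume growth into complete manifolds
that carry a strictly convex exhaustion function. Hence the curvature
hypotheses on the target in the Liouville theorems of Cheng, Choi and
Schoen--Yau cannot be replaced by the existence of a convex function. For
homogeneous targets, we prove that one convex function does suffice: it yields
H\"older estimates and a Liouville theorem on every doubling manifold with a
Poincar\'e inequality. Our examples include all Gibbons--Hawking spaces whose
centers are not collinear, and uniformly Euclidean metrics in every dimension
$n\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

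\subsection{Liouville theorems for harmonic maps}
Since Yau \cite{Yau75} showed that bounded harmonic functions on a complete
manifold $M$ of nonnegative Ricci curvature are constant, much work has gone
into finding the targets for which the same is true of harmonic maps. Cheng
\cite{Che80} treated Cartan--Hadamard manifolds, and Choi \cite{Cho82} regular
geodesic balls. For nonpositively curved targets, Schoen and Yau \cite{SY76}
proved that harmonic maps of finite energy on a noncompact $M$ are constant.
A parallel theory, started in \cite{HKW77} and \cite{HJW80}, covers maps from
uniformly Euclidean domains into regular balls. It was continued by
probabilistic methods in \cite{Ken90}. For rough domain metrics and for
singular targets, see \cite{LW13} and \cite{ZZZ19}.

When the domain is closed, the curvature of the target plays no role. Gordon
\cite{Gor72} observed that a harmonic map is then constant as soon as its image
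is \emph{convex supporting}, i.e., has a neighborhood on which some function is
strictly convex. On flat $\R^n$, the monotonicity formula gives the same
conclusion for maps into compact convex supporting sets. Li and Sun
\cite{LS26} have recently obtained such a theorem for ancient harmonic map
flows on $\R^n$.

On other noncompact domains, the known proofs ask for more. Jost, Xin and Yang
\cite{JXY12} proved a Liouville theorem for maps into compact subsets of the
complement of a half-equator in $S^n$, assuming only volume doubling and a
Poincar\'e inequality on $M$. They stress that the regularity theory requires a
whole family of convex functions with prescribed minimum points, and they
construct such a family for this particular set. The following question has, as
far as we know, remained open.

\begin{quote}
\emph{Let $M$ be complete with nonnegative Ricci curvature, and let $K$ be a
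compact convex supporting set. Is every harmonic map from $M$ into $K$
constant?}
\end{quote}

\subsection{Our contributions: the counterexample}
The answer is negative, even if $M$ is Ricci-flat with Euclidean volume growth,
the convex function is a global exhaustion, and the map has finite energy. In
particular, the theorem of Schoen and Yau does not extend to arbitrary targets
on such domains. For flat $\R^n$, $n\ge3$, it does (see \cite{Sea82}).

We fit the target to the map. This is a familiar device (see, e.g.,
\cite{Whi92}), and what limits it is a linear condition on the domain: the
stress-energy tensor of a harmonic map is divergence-free \cite{BE81}. Our main
theorem says that one nonnegative, compactly supported solution of this linear
equation, positive definite somewhere, is enough to produce the target, the map
and the convex function. We call such a solution a \emph{seed}.

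Seeds are usually ruled out by a monotonicity formula, and the main task is to
find one on a Ricci-flat manifold. We use the Gibbons--Hawking spaces, which are
circle fibrations over $\R^3$ with finitely many collapsed fibers. Their
circle-invariant minimal surfaces lie over straight segments (see
\cite{LO24}), and such a segment may end at a collapsed fiber. Three collapsed
fibers that form a triangle can therefore balance a stress placed inside the
triangle.

\subsection{Our results: homogeneous targets and examples}
The targets that we construct cannot be homogeneous. We show that the question
has a positive answer for \emph{every} compact convex supporting subset of a
homogeneous space, on the domains considered in \cite{JXY12}, and even for
measurable coefficients.

The proof replaces the family of convex functions by a family of vector fields.
Subtracting a Killing field from the gradient of one convex function, we can
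make it vanish at any given point without changing the symmetric part of its
derivative. The conservation laws attached to Killing fields have been a basic
tool since \cite{Hel91}. For quadratic parabolic systems, H\"older estimates
were derived in \cite{XZ18} from a single Lyapunov function translated to
arbitrary centers; here Killing fields take the place of the translations. The
remaining steps adapt the partial regularity and telescoping arguments of
\cite{GG78} and \cite{GiHi82}.

Our examples show that neither Ricci-flatness nor uniform ellipticity decides
the question. The Liouville property holds for all targets on the
Gibbons--Hawking spaces with one or two centers, and it fails as soon as three
centers are not collinear. It also fails for an explicit conformally flat,
uniformly Euclidean metric on $\R^n$, for each $n\ge3$.

\subsection{Structure of the paper}
Section 2 gives the definitions and the two general theorems, and Section 3
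the examples. Section 4 constructs a harmonic map from a seed. The theorem on
homogeneous targets and the statements of Section 3 are proved in Section 5.

\subsection{Notation and conventions}
Manifolds are connected and without boundary. The Euclidean metric is $\euc$,
and $\Delta=\dv\nabla$. For a map $u$ into $(N,g_N)$, the tension field is
$\tau(u)$ and $|du|^2=\tr u^*g_N$. For a real $1$-form $\beta$ we write
$\beta^2=\beta\otimes\beta$, and for a complex one
$\beta\bar\beta=(\operatorname{Re}\beta)^2+(\operatorname{Im}\beta)^2$.
Inequalities between symmetric tensors are inequalities between quadratic
forms. A \emph{coordinate ball} is the preimage of an open Euclidean ball under
a chart defined near its closure. Averages are denoted by $\fint$, and $c$, $C$
are positive constants that may change between occurrences.

\section{Main results}

\subsection{The setup and key concepts}

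\subsubsection{Convex supporting sets}
A smooth function is \textbf{strictly convex} if its Hessian is positive
definite. A compact set $K\subset N$ is \textbf{convex supporting} if some
neighborhood of $K$ carries a strictly convex function. An \textbf{exhaustion}
is a proper function that is bounded below.

\subsubsection{Balanced tensors}
For a symmetric $2$-tensor $h$ on a manifold $(M,g)$ of dimension $n\ge3$, set
\[
 S(h)=\tot(\tr h)\,g-h,\qquad \D h=\dv S(h).
\]
The algebraic map $h\mapsto S(h)$ is invertible because $n\ne2$. We call $h$
\textbf{balanced} if $\D h=0$; these are the harmonic tensors of \cite{CN84}.
Every smooth map $u:M\to N$ satisfies the identity of \cite{BE81},
\begin{equation}\label{eq:stress}
 \D(u^*g_N)=-\langle\tau(u),du\rangle .
\end{equation}
For a function $a$ and a closed $1$-form $\beta$, direct differentiation gives
\begin{equation}\label{eq:rules}
 \D(ah)=a\,\D h+S(h)(\nabla a,\cdot),\qquad \D(\beta^2)=-(\dv\beta)\,\beta .
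\end{equation}

\begin{definition}[Seeds]\label{def:seed}
A \textbf{seed} on $M$ is a smooth balanced tensor $h_0\ge0$ on $M\setminus P$,
where $P$ is finite and possibly empty, such that
\begin{enumerate}
\item $h_0$ vanishes outside a compact subset of $M$;
\item $h_0$ is positive definite at some point;
\item each $p\in P$ has a neighborhood $W_p$ that carries smooth balanced
tensors $h_{p,\delta}\ge0$ with $h_{p,\delta}\to h_0$ in
$C^\infty_{loc}(W_p\setminus\{p\})$ as $\delta\to0$.
\end{enumerate}
\end{definition}

\subsubsection{Domains and weak solutions}
A complete noncompact manifold $M$ is a \textbf{PI manifold} if there is a
constant $C_0$ such that all balls $B=B(x,r)$ and all $f\in W^{1,2}(B)$ satisfy
\[
 |B(x,2r)|\le C_0|B|,\qquad
 \int_B|f-f_B|^2\le C_0r^2\int_B|\nabla f|^2 ,
\]
where $f_B=\fint_Bf$. Complete noncompact manifolds of nonnegative Ricci
curvature are PI manifolds, and so are uniformly Euclidean ones \cite{SC02}.

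Let $A$ be a measurable field of symmetric endomorphisms of $TM$ with
$\Lambda_0^{-1}\le A\le\Lambda_0$. Embed $N$ isometrically in $\R^\ell$, with
second fundamental form $\mathrm{II}$. A map $u\in W^{1,2}_{loc}$ with values
in a compact set $K\subset N$ is \textbf{weakly $A$-harmonic} if
\begin{equation}\label{eq:weak}
 \dv(A\nabla u)=\textstyle\sum_i\mathrm{II}_u\big(du(Ae_i),du(e_i)\big)
\end{equation}
in the sense of distributions, where $(e_i)$ is an orthonormal frame. For
$A=\mathrm{Id}$ these are the weakly harmonic maps.

\subsection{Nonconstant harmonic maps}
Our first theorem reduces the construction of a counterexample to a linear
problem on the domain.

\begin{theorem}[From a seed to a harmonic map]\label{thm:seed}
Let $(M,g)$ be a complete, simply connected, real-analytic Riemannian manifold
of dimension $n\ge3$. Suppose that
\begin{enumerate}
\item $M$ has a positive Green function that tends to $0$ at infinity, and
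\item $M$ carries a seed.
\end{enumerate}
Then there exist an integer $m$, a smooth complete metric $g_N$ on $N=\R^m$
with a strictly convex exhaustion function, and a smooth harmonic map
$u:M\to N$ such that $u$ is nonconstant, has finite energy, and converges to a
point at infinity.
\end{theorem}

\begin{remark}\label{rem:closed}
The closure of $u(M)$ is a compact convex supporting set. Changing the target
outside a large ball, one can also regard $u$ as a harmonic map into the sphere
$S^m$ with a smooth, non-round metric.
\end{remark}

\subsection{A Liouville theorem for homogeneous targets}
Recall that $N$ is homogeneous if its isometry group acts transitively.

\begin{theorem}[H\"older estimate and Liouville property]\label{thm:hom}
Let $M$ be a PI manifold, $N$ a homogeneous Riemannian manifold, and
$K\subset N$ a compact convex supporting set. There are $\alpha>0$ and $C$,
depending only on $C_0$, $\Lambda_0$, $K$ and $N\subset\R^\ell$, such that every
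weakly $A$-harmonic map $u:B(x_0,2R)\to K$ has a representative with
\begin{equation}\label{eq:holder}
 |u(x)-u(y)|\le C\Big(\frac{d(x,y)}{R}\Big)^{\alpha}
 \qquad\text{for } x,y\in B(x_0,R).
\end{equation}
In particular, every weakly $A$-harmonic map $u:M\to K$ is constant.
\end{theorem}

\begin{remark}
No bound on the energy and no minimizing or stationarity property is assumed.
The theorem applies to all spheres, projective spaces and Grassmannians.
Compact subsets of the complement of a half-equator are convex supporting by
\cite{JXY12}, so it contains the Liouville theorem of that paper.
\end{remark}

\section{Examples}

\subsection{Gibbons--Hawking spaces}\label{sse:GH}
Given distinct points $p_1,\dots,p_k\in\R^3$, called centers, let
\[
 V(x)=\sum_{j=1}^k\frac1{2|x-p_j|}.
\]
Over the complement of the centers there is a principal circle bundle with a
connection form $\theta$ such that $d\theta=*dV$. The metric
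\begin{equation}\label{eq:GH}
 g=V\,\euc+V^{-1}\theta^2
\end{equation}
extends smoothly to the four-manifold $M$ obtained by adding one point over each
center, and the projection $\pi:M\to\R^3$ is smooth and proper. This manifold is
complete, simply connected and Ricci-flat. It is asymptotic to
$\R^4/\mathbb Z_k$, so it has Euclidean volume growth. For these facts, see
\cite{GiHa78}, \cite{Hit79} and \cite{AKL89}.

\begin{theorem}[A Ricci-flat counterexample]\label{thm:GH}
If the centers do not lie on one line, then $M$ admits a nonconstant bounded
harmonic map of finite energy into a complete manifold with a strictly convex
exhaustion function.
\end{theorem}

Composing with the projection from $M\times T^j$, where $T^j$ is a flat torus,
gives Ricci-flat examples of finite energy in every dimension $n\ge4$. The
products $M\times\R^j$ give examples with Euclidean volume growth in these
dimensions, but of infinite energy.

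\subsection{The Eguchi--Hanson space}
For $k=1$ the manifold $M$ is flat $\R^4$, and for $k=2$ it is the
Eguchi--Hanson space \cite{EH78}. The next result shows that three is the least
number of centers for which a counterexample exists.

\begin{proposition}\label{pro:EH}
Let $k\le2$, and let $u$ be a smooth harmonic map from $M$ into any Riemannian
manifold. If $u$ has finite energy, or takes values in a compact convex
supporting set, then $u$ is constant.
\end{proposition}

\subsection{Uniformly Euclidean metrics}
Our last example concerns the class of domains used in \cite{HJW80}.

\begin{proposition}\label{pro:simple}
For each $n\ge3$, the conclusion of Theorem \ref{thm:seed} holds for $\R^n$
with the metric $g=(1+3e^{-|x|^2})^2\,\euc$.
\end{proposition}

\begin{remark}
We do not settle the case of three or more collinear centers, nor that of
three-manifolds with nonnegative Ricci curvature. We also do not control the
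dimension of the target.
\end{remark}

\section{Proof of Theorem \ref{thm:seed}}
Let $G(y,z)$ be the minimal positive Green function of $M$. For
$\rho\in C_c^\infty(M)$, the potential $G\rho=\int G(\cdot,z)\rho(z)\,dz$ solves
$-\Delta G\rho=\rho$, has finite energy and tends to $0$ at infinity. Our map
will be a vector of such potentials. We first choose the metric that it is to
induce on $M$, and then build the target around its image.

\subsection{A correction lemma}
Compactly supported solutions of underdetermined equations such as
$\D h=\omega$ were studied by Delay \cite{Del12}. We prove the version that we
need.

\begin{lemma}\label{lem:corr}
Let $O\subset M$ be a coordinate ball. Suppose that $\omega$ is a smooth
$1$-form with compact support in $O$, and that $\int\omega(X)=0$ for every
Killing field $X$ of $O$. Then there is a smooth symmetric tensor $h$ on $M$,
supported in $\overline O$, with
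\[
 \D h=\omega\qquad\text{and}\qquad \|h\|_{C^0}\le C(O)\|\omega\|_{H^{n-1}}.
\]
\end{lemma}

\begin{proof}
Since $S$ is invertible, it suffices to solve $\dv T=\omega$ for a symmetric
$T$. We identify $O$ with a Euclidean ball and write $H^{-k}$ for the dual of
$H^k_0=H^k_0(O)$. We use the lemma of Lions and Ne\v cas: for every integer $j$,
a distribution on $O$ whose first derivatives lie in $H^{j-1}(O)$ lies in
$H^j(O)$ (see \cite[Proposition 2.10]{AG94}).

In coordinates, $(\mathcal L_Xg)_{ij}=E_{ij}-2\Gamma_{ij}^lX_l$ with
$E_{ij}=\partial_iX_j+\partial_jX_i$, and
\[
 2\partial_i\partial_jX_l=\partial_iE_{jl}+\partial_jE_{il}-\partial_lE_{ij}.
\]
Applying the lemma of Lions and Ne\v cas twice, we find for $k\ge0$ that
\begin{equation}\label{eq:korn}
 X\in H^{-k-1}\ \text{ and }\ \mathcal L_Xg\in H^{-k-1}
 \quad\Longrightarrow\quad X\in H^{-k}.
\end{equation}
The closed graph theorem gives the corresponding norm estimate. As $H^{-k}$
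embeds compactly in $H^{-k-1}$, the operator $X\mapsto\mathcal L_Xg$ from
$H^{-k}$ to $H^{-k-1}$ has closed range. Its kernel consists of Killing fields,
which are smooth by ellipticity. Its adjoint is $-2\dv:H_0^{k+1}\to H^k_0$.
Hence, for each $k\ge0$, there is a solution $T\in H_0^{k+1}$ of
$\dv T=\omega$ with $\|T\|_{H^{k+1}}\le C_k\|\omega\|_{H^k}$.

Let $Z_k$ be the kernel of $\dv$ in $H_0^k$, $k\ge1$. We claim that $Z_{k+1}$ is
dense in $Z_k$. If an element of $H^{-k}$ annihilates $Z_{k+1}$, then, by the
closed range theorem, it equals $\mathcal L_Xg$ for some $X\in H^{-k}$. By
\eqref{eq:korn} we have $X\in H^{-k+1}$, so $\mathcal L_Xg$ annihilates $Z_k$
too. This proves the claim.

Start from a solution $T_n\in H^n_0$ with
$\|T_n\|_{H^n}\le C\|\omega\|_{H^{n-1}}$. By the claim, we can successively
choose solutions $T_{k+1}\in H_0^{k+1}$, $k\ge n$, with
$\|T_{k+1}-T_k\|_{H^k}\le2^{-k}\|\omega\|_{H^{n-1}}$. They converge in every
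$H^j_0$. The limit, extended by zero, is smooth, and the estimate follows from
$H^n\subset C^0$.
\end{proof}

\subsection{Embedding by potentials}

\begin{lemma}\label{lem:embed}
Let $O'\subset M$ be open and nonempty, and let $\mathcal C\subset M$ be
compact. There are finitely many functions in $C_c^\infty(O')$ whose potentials
define a map that is injective on $\mathcal C$ and has injective differential at
each point of $\mathcal C$.
\end{lemma}

\begin{proof}
Suppose that $y\ne y'$ and $G\rho(y)=G\rho(y')$ for all
$\rho\in C_c^\infty(O')$. Then the harmonic function $G(y,\cdot)-G(y',\cdot)$ on
the connected manifold $M\setminus\{y,y'\}$ vanishes on an open set. By
analyticity it vanishes identically, which is impossible because it is
unbounded near $y$.

Suppose next that $0\ne v\in T_yM$ and $d(G\rho)(v)=0$ for all
$\rho\in C_c^\infty(O')$. In the same way, $\partial_vG(y,\cdot)$ vanishes on
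$M\setminus\{y\}$. Using harmonic coordinates, choose $f\in C_c^\infty(M)$ that
is harmonic near $y$ and has $df(v)\ne0$. Since $f=G(-\Delta f)$, we get
$df(v)=0$, a contradiction.

By compactness, finitely many potentials therefore give an immersion near
$\mathcal C$. It separates the pairs of distinct points in a neighborhood of the
diagonal of $\mathcal C\times\mathcal C$, and finitely many further potentials
separate the remaining pairs.
\end{proof}

\subsection{The induced metric}
Let $h_0$ be a seed. Choose a coordinate ball $O$ with
$\overline O\cap P=\emptyset$ and $h_0>0$ on $\overline O$. After shrinking, the
$W_p$ are coordinate balls whose closures are disjoint from each other and from
$\overline O$. Fix a nonzero $\rho_1\ge0$ in $C_c^\infty(O)$, and take $t>0$ so
small that the relatively compact set
\[
 \Omega=\{G\rho_1>t\}
\]
contains the support of $h_0$ and all the $\overline{W_p}$. Apply Lemma
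\ref{lem:embed} with $O'=\{\rho_1>0\}$ and $\mathcal C=\overline\Omega$ to
obtain $\rho_2,\dots,\rho_L$. Set
\[
 \rho=(\rho_1,\dots,\rho_L),\qquad \Phi=G\rho:M\to\R^L,\qquad
 \mathbb H=\{y\in\R^L:y_1>t\}.
\]
Then $\Phi^{-1}(\mathbb H)=\Omega$, and $\Phi$ embeds $\Omega$ properly in
$\mathbb H$. Let $\Sigma=\Phi(\Omega)$.

\begin{proposition}\label{pro:h}
There is a smooth balanced tensor $h$ on $M$ that is positive definite on
$\Omega$ and equals $\Phi^*\euc$ outside a compact subset of $\Omega$.
\end{proposition}

\begin{proof}
By \eqref{eq:stress}, $\D(\Phi^*\euc)=\sum_j\rho_j\,d(G\rho_j)$, which has
compact support in $O$. Let $X$ be a Killing field of $O$. Since $M$ is simply
connected and analytic, $X$ extends to a Killing field of $M$ by Nomizu's
theorem \cite{Nom60}. Its flow consists of isometries of $M$, and these preserve
$G$. Differentiating the invariant quantity $\int\rho_j\,G\rho_j$ along the flow
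gives $\int(X\rho_j)\,G\rho_j=0$. As $\dv X=0$, it follows that
$\int\rho_j\,X(G\rho_j)=0$. Lemma \ref{lem:corr} now provides $h'$, supported in
$\overline O$, such that $\Phi^*\euc+h'$ is balanced. Fix $\Lambda_1>0$ with
$h'+\Lambda_1h_0\ge0$.

It remains to remove the singularities of $h_0$. Choose
$\zeta_p\in C_c^\infty(W_p;[0,1])$ equal to $1$ near $p$, and let
\[
 h_\delta=h_0+\sum_{p\in P}\zeta_p\,(h_{p,\delta}-h_0).
\]
This tensor is smooth and nonnegative on $M$. By \eqref{eq:rules}, $\D h_\delta$
is the sum of the $1$-forms $S(h_{p,\delta}-h_0)(\nabla\zeta_p,\cdot)$, which
tend to $0$ in $C^\infty$.

Let $X$ be a Killing field of $W_p$. For every symmetric $k$ we have
$\dv(S(k)X)=(\D k)(X)$. Thus $\int_{W_p}(\D h_\delta)(X)$ is the flux of
$S(h_0)X$ through a sphere in $W_p$ that encloses $\supp\zeta_p$. This flux is
the limit, as $\delta'\to0$, of the fluxes of the smooth divergence-free fields
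$S(h_{p,\delta'})X$, so it is zero. By Lemma \ref{lem:corr}, there are tensors
$h''_\delta$, supported in $\bigcup_p\overline{W_p}$, such that
$h_\delta+h''_\delta$ is balanced and $\|h''_\delta\|_{C^0}\to0$. The tensor
\[
 h=\Phi^*\euc+h'+\Lambda_1(h_\delta+h''_\delta)
\]
is balanced, and $h\ge\Phi^*\euc+\Lambda_1h''_\delta$. Since $\Phi^*\euc>0$ on
$\overline\Omega$, we have $h>0$ there for small $\delta$.
\end{proof}

\subsection{Making the map harmonic}

\begin{proposition}\label{pro:gbar}
There is a metric $\bar g$ on $\R^L$, equal to $\euc$ outside a compact subset
of $\mathbb H$, such that $\Phi:(M,g)\to(\R^L,\bar g)$ is harmonic and
$\Phi^*\bar g=h$.
\end{proposition}

\begin{proof}
View $h-\Phi^*\euc$ as a compactly supported tensor on $\Sigma$, and pull it
back by the normal projection of a tubular neighborhood. Adding the result to
$\euc$ gives a tensor that is positive definite along $\Sigma$, hence near
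$\Sigma$. Interpolating with $\euc$ by a cutoff, we obtain a metric $\hat g$ with
$\Phi^*\hat g=h$ that equals $\euc$ outside a compact subset of $\mathbb H$.

The tension field $\hat\tau$ of $\Phi$ with respect to $\hat g$ has compact
support in $\Omega$. Because $h$ is balanced, \eqref{eq:stress} shows that
$\hat\tau$ is $\hat g$-normal to $\Sigma$. So there is
$\psi\in C_c^\infty(\mathbb H)$ with
\[
 \psi=0\quad\text{and}\quad\nabla^{\hat g}\psi=\hat\tau/\tr h
 \qquad\text{along }\Sigma .
\]
Let $\bar g=e^{2\psi}\hat g$. Since $\psi\circ\Phi=0$ on $M$, we have
$\Phi^*\bar g=h$, and the tension field with respect to $\bar g$ is
\[
 \hat\tau+2\,d\Phi\big(\nabla(\psi\circ\Phi)\big)-(\tr h)\,\nabla^{\hat g}\psi=0.
 \qedhere
\]
\end{proof}

\subsection{The convex function}
The metric $\bar g$ need not admit any convex function. We add one dimension,
and use the second fundamental form of $\R^L\times\{0\}$ to create one.

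For $b>0$, the function $f(y)=(1+|y-be_1|^2)^{1/2}$ is a strictly convex
exhaustion of $(\R^L,\euc)$ with $|df|\le1$, and
\[
 \Delta(f\circ\Phi)=\tr\Phi^*(\nabla^2_{\euc}f)
 +\frac{b\rho_1-\Phi\cdot\rho}{f\circ\Phi}.
\]
Since $\Phi$ is bounded and $|\rho|\le C\rho_1$, we can fix $b$ so that
$\Delta(f\circ\Phi)>0$ on $\Omega$. Extend $\Delta(f\circ\Phi)/\tr h$ from
$\Sigma$ to a smooth positive function $\lambda$ on $\mathbb H$. Take
$\chi\in C_c^\infty(\mathbb H;[0,1])$ equal to $1$ on $\supp(\bar g-\euc)$, and
put
\[
 Q=\chi\,(\lambda\bar g-\nabla^2_{\bar g}f).
\]
As $\Phi$ is $\bar g$-harmonic,
$\Delta(f\circ\Phi)=\tr\Phi^*(\nabla^2_{\bar g}f)$. Therefore
\begin{equation}\label{eq:Q}
 \tr\Phi^*Q=0,\qquad
 \nabla^2_{\bar g}f+Q=\chi\lambda\bar g+(1-\chi)\nabla^2_{\euc}f>0 .
\end{equation}

Choose $\eta\in C_c^\infty(-2,2)$ with $\eta(s)=s$ on $[-1,1]$, and
$\zeta\in C_c^\infty((-3,3);[0,1])$ with $\zeta=1$ on $[-2,2]$. Then choose a
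smooth nondecreasing function $\nu$ such that $\nu(0)=\nu'(0)=0$, the derivative
$\nu'$ has compact support, and
\begin{equation}\label{eq:nu}
 \nu'(s)\big(\euc+\zeta(s)(\bar g-\euc)\big)+\tot\zeta'(s)(\bar g-\euc)>0
 \qquad\text{for }0<|s|\le3 .
\end{equation}
This is possible because $\zeta'=0$ on $[-2,2]$. For small $\eps>0$ and large
$\Lambda$, define
\[
 \tilde\gamma_s=\euc+\zeta(s)(\bar g-\euc)+2\eps\eta(s)Q,\qquad
 \gamma_s=e^{2\nu(s)}\tilde\gamma_s,
\]
and, on $N=\R^L\times\R$,
\[
 g_N=\gamma_s+\Lambda\,ds^2,\qquad
 F(y,s)=f(y)+\Lambda\big(\eps^{-1}s+\tot s^2\big),\qquad u=(\Phi,0).
\]
The metric $g_N$ is uniformly equivalent to $\euc$, hence complete, and $F$ is an
exhaustion. We have $\gamma_0=\bar g$ and $\partial_s\gamma_s|_{s=0}=2\eps Q$.
By Proposition \ref{pro:gbar} and \eqref{eq:Q},
\[
 \tau(u)=-\eps\Lambda^{-1}(\tr\Phi^*Q)\,\partial_s=0 .
\]
The map $u$ is nonconstant, has finite energy and tends to $0$ at infinity,
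because $\Phi$ has these properties.

It remains to show that $F$ is strictly convex. For $v$ tangent to $\R^L$,
\[
 \nabla^2F(v,v)=H_s(v,v),\quad
 \nabla^2F(v,\partial_s)=-\tot(\partial_s\gamma_s)(\nabla^{\gamma_s}f,v),\quad
 \nabla^2F(\partial_s,\partial_s)=\Lambda,
\]
where $H_s=\nabla^2_{\gamma_s}f+\tot(\eps^{-1}+s)\partial_s\gamma_s$, that is,
\[
 H_s=\nabla^2_{\tilde\gamma_s}f+(\eps^{-1}+s)\,e^{2\nu}
 \big(\nu'\tilde\gamma_s+\tot\zeta'(\bar g-\euc)+\eps\eta'Q\big).
\]
We take $\eps$ so small that $\eps^{-1}+s\ge(2\eps)^{-1}$ on $\supp\nu'$. Let
$\mathcal C=\supp\chi$. By \eqref{eq:Q} there is $s_0\in(0,1)$ such that
$\nabla^2_{\bar g}f+e^{2\nu(s)}Q>0$ on $\mathcal C$ for $|s|\le s_0$. We
distinguish three regions.
\begin{itemize}
\item On $\mathcal C\times[-s_0,s_0]$ we have
$H_s\ge\nabla^2_{\bar g}f+e^{2\nu}Q-C\eps\,\euc$.
\item On $\mathcal C\times\{s_0\le|s|\le3\}$, \eqref{eq:nu} gives
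$H_s\ge(c\eps^{-1}-C)\,\euc$.
\item Outside $\mathcal C\times[-3,3]$ we have $\tilde\gamma_s=\euc$. Hence
$H_s\ge\nabla^2_{\euc}f+c\nu'\euc$ and
$\nabla^2F(v,\partial_s)=-\nu'\,df(v)$.
\end{itemize}
Fix $\eps$ so small that $H_s>0$ everywhere. Then
$|\nabla^2F(v,\partial_s)|^2\le C\,H_s(v,v)$ with $C$ independent of $\Lambda$.
Indeed, this holds on the first two regions by compactness, and on the third
because $|df|\le1$ and $\nu'$ is bounded. For $\Lambda>C$ the Hessian of $F$ is
positive definite, and Theorem \ref{thm:seed} is proved.

\section{Additional proofs}

\subsection{Proof of Theorem \ref{thm:hom}}
We use three standard facts about PI manifolds, valid for all balls
$B=B(x,r)$ with constants that depend only on $C_0$ and $\Lambda_0$ (see
\cite{BM95} and \cite{SC02}).
\begin{enumerate}
\item[(a)] There is $\kappa>1$ such that
$(\fint_B|f|^{2\kappa})^{1/\kappa}\le Cr^2\fint_B|\nabla f|^2$ for
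$f\in W_0^{1,2}(B)$.
\item[(b)] There is $p\in(0,1)$ such that every $w\ge0$ with
$\dv(A\nabla w)\le0$ in $B(x,8r)$ satisfies
$\fint_{B(x,2r)}w^p\le C(\essinf_Bw)^p$.
\item[(c)] There is $\alpha_0>0$ such that every solution of
$\dv(A\nabla v)=0$ in $B$ satisfies
$\osc_{B(x,s)}v\le C(s/r)^{\alpha_0}(\fint_B|v-a|^2)^{1/2}$ for $s\le r/2$ and
all constants $a$.
\end{enumerate}

Let $F$ be strictly convex near $K$, and set
\[
 E(x,r)=r^2\fint_{B(x,r)}|du|^2 .
\]
All balls below lie in the domain of $u$. If $Y$ is a smooth vector field near
$K$ and $\phi$ is a bounded, compactly supported $W^{1,2}$ function, testing
\eqref{eq:weak} with $\phi\,Y(u)$ gives
\begin{equation}\label{eq:test}
 \int\phi\sum_i\big\langle\nabla_{du(e_i)}Y,du(Ae_i)\big\rangle
 =-\int\big\langle Y(u),du(A\nabla\phi)\big\rangle .
\end{equation}
For $Y=\nabla F$, this shows that $\dv(A\nabla(F\circ u))\ge c|du|^2$.

\subsubsection{Energy and the convex function}
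The first lemma holds for every target.

\begin{lemma}\label{lem:tele}
With $m(r)=\esssup_{B(x,r)}F\circ u$, we have
$E(x,r)\le C\big(m(8r)-m(r)\big)^p$.
\end{lemma}

\begin{proof}
On $B(x,8r)$, the function $w=m(8r)-F\circ u$ satisfies $0\le w\le\osc_KF$ and
$-\dv(A\nabla w)\ge c|du|^2$. Let $\phi$ be a cutoff that equals $1$ on
$B(x,r)$, vanishes outside $B(x,2r)$ and has $|\nabla\phi|\le C/r$. Test with
$\phi^2(w+\delta)^{p-1}$, where $0<\delta<1$. Since $p<1$, the term containing
$|\nabla w|^2$ has a favorable sign and absorbs the mixed term. This leaves
\[
 \int\phi^2(w+\delta)^{p-1}|du|^2\le C\int(w+\delta)^p|\nabla\phi|^2 .
\]
Now $(w+\delta)^{p-1}\ge c$. Let $\delta\to0$, and use doubling and (b).
\end{proof}

\subsubsection{Recentering by Killing fields}

\begin{lemma}\label{lem:cacc}
For every $q\in\R^\ell$, we have $E(x,r)\le C\fint_{B(x,2r)}|u-q|^2$.
\end{lemma}

\begin{proof}
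Replacing $q$ by a nearest point of $K$ at most doubles $|u-q|$, so we may
assume that $q\in K$. The Killing fields of $N$ form a finite-dimensional space
and span every tangent space. By compactness, there are Killing fields $X_q$,
$q\in K$, in a bounded subset of this space with $X_q(q)=\nabla F(q)$. The field
$Y_q=\nabla F-X_q$ vanishes at $q$, and $\nabla X_q$ is antisymmetric. Hence, on
$K$,
\[
 |Y_q(y)|\le C|y-q|,\qquad
 \langle\nabla_vY_q,v\rangle=\nabla^2F(v,v)\ge c|v|^2 .
\]
Use \eqref{eq:test} with $Y_q$ and $\phi^2$, where $\phi$ is the cutoff above,
and compute in a frame that diagonalizes $A$. We obtain
$\int\phi^2|du|^2\le C\int\phi\,|\nabla\phi|\,|u-q|\,|du|$. The lemma follows
from the Cauchy--Schwarz inequality.
\end{proof}

\subsubsection{Decay of the energy}

\begin{lemma}\label{lem:decay}
There are $\eps_0,\vartheta\in(0,1)$ such that $E(x,r)\le\eps_0$ implies
$E(x,\vartheta r)\le\tot E(x,r)$.
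\end{lemma}

\begin{proof}
Write $B=B(x,r)$ and $E=E(x,r)$, and assume $0<E\le1$. Let $v$ solve
$\dv(A\nabla v)=0$ componentwise, with $z=u-v\in W_0^{1,2}(B)$. Since $v$
minimizes the $A$-energy, (a) gives $\fint_B|z|^{2\kappa}\le CE^\kappa$.

Let $T_k$ be truncation at $\pm k$. Each component of $z$ satisfies
$|\dv(A\nabla z^j)|\le C|du|^2$. Testing with $T_kz^j$ and using (a), we get
$\fint_B|T_kz^j|^2\le CkE$. Since
$|z^j|^2\le|T_kz^j|^2+k^{2-2\kappa}|z^j|^{2\kappa}$, the choice $k=E^{1/4}$
yields
\[
 \fint_B|z|^2\le CE^{1+\sigma},\qquad
 \sigma=\min\{\tfrac14,\tfrac{\kappa-1}2\}.
\]
In particular, $\fint_B|v-u_B|^2\le CE$ by the Poincar\'e inequality. For
$\vartheta\le1/4$, Lemma \ref{lem:cacc} with $q=v(x)$ and (c) now give
\[
 E(x,\vartheta r)\le C\vartheta^{2\alpha_0}E+C(\vartheta)E^{1+\sigma}.
\]
Choose first $\vartheta$ and then $\eps_0$ small.
\end{proof}

\subsubsection{Conclusion of the proof}
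Let $x\in B(x_0,R)$ and $r_j=8^{-j}R$. By Lemma \ref{lem:tele},
\[
 \sum_{j\ge1}E(x,r_j)^{1/p}\le C\osc_KF .
\]
So $E(x,r_j)\le\eps_0$ for some $j\le J$, where $J$ depends only on the data.
Iterating Lemma \ref{lem:decay} and using doubling, we find $\alpha>0$ such that
$E(x,s)\le C(s/R)^{2\alpha}$ for all $s\le8^{-J}R$. By the Poincar\'e
inequality, the averages of $u$ over $B(x,s)$ and $B(x,s/2)$ then differ by at
most $C(s/R)^\alpha$. Summing over dyadic scales gives \eqref{eq:holder} for
Lebesgue points with $d(x,y)\le8^{-J-1}R$. For larger distances it holds because
$K$ is bounded. Letting $R\to\infty$ proves the last assertion.

\subsection{Proof of Theorem \ref{thm:GH}}
The manifold $M$ is Einstein, hence real-analytic \cite{DK81}. Its Green function
is comparable to $d^{-2}$ by \cite{LY86}. In view of Theorem \ref{thm:seed}, we
only have to construct a seed. We identify functions and forms on $\R^3$ with
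their pullbacks to $M$.

\subsubsection{Tensors pulled back from $\R^3$}
Away from the centers, \eqref{eq:GH} gives, for $1$-forms $\beta,\beta'$ on
$\R^3$,
\begin{equation}\label{eq:basic}
\begin{gathered}
 \langle\beta,\beta'\rangle_g=V^{-1}\beta\cdot\beta',\qquad
 \dv_g\beta=V^{-1}\dv_{\euc}\beta,\\
 \langle\beta,\theta\rangle_g=0,\qquad |\theta|_g^2=V,\qquad \dv_g\theta=0 .
\end{gathered}
\end{equation}
By \eqref{eq:rules}, in any metric,
$\D(a\,d\phi^2)=\tot|d\phi|^2da-\langle da,d\phi\rangle d\phi
-a(\Delta\phi)\,d\phi$. For $a$ and $\phi$ defined on $\R^3$, each term is
multiplied by $V^{-1}$ on passing from $\euc$ to $g$. Every symmetric tensor
$\sigma$ on $\R^3$ is a sum of tensors $a\,d\phi^2$, so
\begin{equation}\label{eq:pull}
 \D_g(\pi^*\sigma)=V^{-1}\D_{\euc}\sigma .
\end{equation}
Moreover, $\D_g(ag)=da$ because $\dim M=4$.

\subsubsection{The seed}
Assume that $p_1,p_2,p_3$ are not collinear. Choose coordinates in which they
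lie in the plane $\{x_3=0\}$, and the origin is inside their triangle and on no
line through two centers. Let $\lambda_1,\lambda_2,\lambda_3$ be the barycentric
coordinates of this plane, and write $\bar x=(x_1,x_2,0)$. Let $B$ be a closed
ball around the origin that meets no line through two centers and is so small
that $\lambda_i(2\bar x)>0$ on $B$ for $i=1,2,3$.

Take a smooth nonincreasing function $\gamma$ such that
$\varphi(x)=\gamma(|x|^2)$ is supported in $B$ and $\varphi(0)>0$. Writing
$\gamma'$ for $\gamma'(|x|^2)\le0$, we have
\[
 \D_{\euc}(\varphi\,dx_3^2)=\tot d\varphi-(\partial_3\varphi)\,dx_3
 =-\gamma'\,(x-2\bar x)\cdot dx,\qquad d\varphi=2\gamma'\,x\cdot dx .
\]
For small $\eps>0$, the smooth functions
\[
 w_i=-\gamma'\,\big(\lambda_i(2\bar x)-2\eps V\lambda_i(0)\big),\qquad i=1,2,3,
\]
are nonnegative and supported in $B$. Since
$\sum_i\lambda_i(q)(x-p_i)=x-q$ for every $q$ in the plane,
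\begin{equation}\label{eq:load}
 \D_{\euc}(\varphi\,dx_3^2)+\eps V\,d\varphi=\sum_{i=1}^3w_i\,(x-p_i)\cdot dx .
\end{equation}

We cancel the $i$-th term with a tensor supported on the segments from $B$ to
$p_i$. With $r=|x-p_i|$ and $\omega\in S^2$, set
\[
 a_i(p_i+r\omega)=\int_r^\infty w_i(p_i+s\omega)\,s^3\,ds,\qquad
 \sigma_i=a_i\,r^{-2}(\euc-dr^2)\ge0 .
\]
Then $S(\sigma_i)=a_ir^{-2}dr^2$, and so, on $\R^3\setminus\{p_i\}$,
\[
 \D_{\euc}\sigma_i=r^{-2}(\partial_ra_i)\,dr=-w_i\,(x-p_i)\cdot dx .
\]
By \eqref{eq:pull} and \eqref{eq:load}, the tensor
\[
 h_0=\eps\varphi\,g+\pi^*\big(\varphi\,dx_3^2+\sigma_1+\sigma_2+\sigma_3\big)
\]
is balanced on $M\setminus P$, where $P=\pi^{-1}\{p_1,p_2,p_3\}$. It is
nonnegative, vanishes outside a compact set, and is positive definite where
$\varphi>0$. By the choice of $B$, each $\sigma_i$ vanishes near all centers
other than $p_i$. It remains to verify condition (3) of Definition
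\ref{def:seed}.

\subsubsection{Approximation near a vertex}
Fix $i\le3$ and translate so that $p_i=0$. Let $W=\pi^{-1}\{|x|<r_0\}$. For small
$r_0$ we have, on $W\setminus P$,
\begin{equation}\label{eq:cone}
 h_0=a(x/|x|)\,|x|^{-2}(\euc-dr^2),\qquad r=|x|,
\end{equation}
where $a\ge0$ is smooth on $S^2$ and supported in the directions that point to
$B$. By the choice of $B$, we may also assume that the lines $p_j+\R\omega$,
$j\ne i$, miss $\{|x|\le r_0\}$ for all $\omega$ near $\supp a$. For such
$\omega$, define on the complement of the ray $[0,\infty)\omega$ in
$\{|x|<r_0\}$
\[
 \psi_\omega=\sum_{j=1}^k\log\big(|x-p_j|-(x-p_j)\cdot\omega\big),\qquad
 \beta_\omega=(\omega\times\nabla\psi_\omega)\cdot dx-2\theta .
\]
(Up to a factor, $\psi_\omega$ is the logarithm of the modulus of one of the
standard holomorphic functions on $M$; cf.\ \cite{Hit79}. We will not use this.)

The function $\psi_\omega$ is harmonic, and $\omega\cdot\nabla\psi_\omega=-2V$.
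Therefore
\[
 \curl(\omega\times\nabla\psi_\omega)=2\nabla V,\qquad
 \dv(\omega\times\nabla\psi_\omega)=0,\qquad
 |\omega\times\nabla\psi_\omega|^2=|\nabla\psi_\omega|^2-4V^2 .
\]
Together with $d\theta=*dV$ and \eqref{eq:basic}, this shows that
$d\psi_\omega$ and $\beta_\omega$ are closed, divergence-free, orthogonal and of
equal length with respect to $g$. By \eqref{eq:rules}, the tensor
\[
 k_\omega=d\psi_\omega^2+\beta_\omega^2
\]
is balanced. Also $S(k_\omega)(\nabla\psi_\omega,\cdot)=0$, so $k_\omega$ remains
balanced when multiplied by any smooth function of $\psi_\omega$.

Choose $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ and $\int\chi=1/(4\pi)$, and put
\[
 h_{p,\delta}=\int_{S^2}a(\omega)\,\chi(\psi_\omega-2\log\delta)\,k_\omega\,d\omega .
\]
The function $e^{\psi_\omega}$ is continuous in $(x,\omega)$ and vanishes exactly
on the ray $[0,\infty)\omega$. So the integrand vanishes near that ray, and in
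particular near the point $p$ over the origin. Hence $h_{p,\delta}$ is smooth,
nonnegative and balanced on all of $W$.

We show that $h_{p,\delta}\to h_0$ smoothly near each point of $W\setminus\{p\}$.
For small $\delta$, only directions $\omega$ close to $x/|x|$ contribute to the
integral. If $x/|x|\notin\supp a$, both tensors vanish nearby. Otherwise, choose
a smooth positively oriented orthonormal frame $(e_1,e_2,\omega)$ for these
directions, and let $z=x\cdot(e_1+\mathrm ie_2)$. Below, $dz$ is the differential
in $x$ for fixed $\omega$. From $|x|-x\cdot\omega=|z|^2/(|x|+x\cdot\omega)$ we
get
\[
 \psi_\omega=\log|z|^2+\kappa,\qquad
 d\psi_\omega+\mathrm i\beta_\omega=\frac{2\,dz}{z}+\mu,
\]
where the function $\kappa$ and the complex $1$-form $\mu$ are smooth, jointly
with $\omega$, also across $z=0$.

For fixed $x$, the map $\omega\mapsto z$ is a diffeomorphism near
$\omega=x/|x|$, where its Jacobian is $|x|^2$. Thus $d\omega=J\,d^2z$, with $J$
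smooth and $J=|x|^{-2}$ at $z=0$. The substitution $z=\delta\xi$ gives
\[
 h_{p,\delta}=\int_{\mathbb C}a\,J\,\chi(\log|\xi|^2+\kappa)\,
 (2\,dz+\delta\xi\mu)\overline{(2\,dz+\delta\xi\mu)}\;\frac{d^2\xi}{|\xi|^2},
\]
with all coefficients evaluated at the direction determined by $x$ and
$\delta\xi$. The integrand is supported in a fixed annulus of the $\xi$-plane,
and it depends smoothly on the point and on $\delta$, up to $\delta=0$. At
$\delta=0$ we have $\omega=x/|x|$ and $dz\,\overline{dz}=\euc-dr^2$, and the
integral equals
\[
 4a(x/|x|)\,|x|^{-2}(\euc-dr^2)\cdot\pi\!\int_\R\chi .
\]
This is \eqref{eq:cone}. So $h_0$ is a seed, and Theorem \ref{thm:GH} follows.

\subsection{Proof of Proposition \ref{pro:EH}}
With left-invariant forms $\sigma_j$ that are orthonormal on the unit sphere
$S^3$, the metric is
\[
 w^{-1}dr^2+r^2(\sigma_1^2+\sigma_2^2+w\,\sigma_3^2),\qquad
 w=1-a^4/r^4,\quad r\ge a,
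\]
where $a=0$ for $k=1$ and $a>0$ for $k=2$. The function $f=r^2/2$ is smooth on
$M$, and $|\nabla r|^2=w$. The Hessian of $f$ has the eigenvalue $w$ in the
directions dual to $\sigma_1$ and $\sigma_2$, and the eigenvalue $2-w\ge w$ in
the other two. In particular $\Delta f=4$. The tensor $h=u^*g_N$ is balanced by
\eqref{eq:stress}, so
\[
 \dv\big(S(h)\nabla f\big)=2|du|^2-\langle h,\nabla^2f\rangle\ge w|du|^2 .
\]
Let $\mathcal E(R)=\int_{\{r\le R\}}w|du|^2$. The divergence theorem and the
coarea formula give
\[
 \mathcal E(R)\le\frac R2\int_{\{r=R\}}\sqrt w\,|du|^2=\frac R2\,\mathcal E'(R),
\]
so $R^{-2}\mathcal E(R)$ is nondecreasing. If $u$ has finite energy, this
quantity tends to $0$ as $R\to\infty$. If $u$ takes values in a compact convex
supporting set, it does so too: for large $R$ it is at most $CE(x_0,2R)$, which
tends to $0$ by Lemma \ref{lem:tele}, since $m$ is bounded and nondecreasing. In
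both cases $\mathcal E\equiv0$, and $u$ is constant.

\subsection{Proof of Proposition \ref{pro:simple}}
The metric is real-analytic and uniformly Euclidean, so its Green function is
comparable to $|x-y|^{2-n}$ by \cite{LSW63}. In polar form it is
$ds^2+f(s)^2g_{S^{n-1}}$, where $f=r(1+3e^{-r^2})$ and $r=|x|$. We have
$df/dr=1-3/e<0$ at $r=1$, and $df/dr>0$ for large $r$. By analyticity, $f'$
changes sign from negative to positive at an isolated zero $s_0$.

Choose a smooth function $b\ge0$, supported close to $s_0$, with $b(s_0)>0$ and
$\int b\,(f^{2n-4})'\,ds=0$. Then $\int_0^sb\,(f^{2n-4})'\le0$ for all $s$, with
equality for large $s$. Hence
\[
 a(s)=(n-1)f^{2-2n}\int_0^sf^{2n-4}b'
 =(n-1)f^{2-2n}\Big(f^{2n-4}b-\int_0^sb\,(f^{2n-4})'\Big)
\]
has compact support in $(0,\infty)$ and satisfies $a\ge(n-1)b/f^2$. For
$h_0=a\,ds^2+b\,g_{S^{n-1}}$, a direct computation gives
\[
 \D h_0=\tot f^{2-2n}\big((n-1)f^{2n-4}b'-(f^{2n-2}a)'\big)\,ds=0 .
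\]
So $h_0$ is a seed with $P=\emptyset$, and Theorem \ref{thm:seed} applies.

\end{document}
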